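# Was Sierpiński right? One more colour for triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sierpiński types colour $n$-tuples of binary sequences with $n!(n-1)!$ unavoidable colours. We prove in ZFC that for $n\ge 3$ there is always one more: if $\lambda$ is uncountable and not a strong limit, then $\lambda\nrightarrow[\lambda]^n_{n!(n-1)!+1}$. So a regular uncountable $\lambda$ with $\lambda\to[\lambda]^3_{13}$ is strongly inaccessible. For regular $\lambda\le 2^{\aleph_0}$ in a c.c.c. extension of a model of $\lambda^{<\lambda}=\lambda$, we get infinitely many colours. Assuming squares and $2^{\aleph_0}\le\aleph_n$, the extra colour appears on every uncountable set of reals.

## §0 Introduction

Sierpiński [Si] coloured a pair of reals by asking whether the usual order agrees with a fixed well ordering. Both colours occur on every uncountable set. For $n$-tuples one can also compare splitting levels, as in [Bl], and this gives
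$$t_n=n!\,(n-1)!$$
unavoidable colours. Thus $t_2=2$ and $t_3=12$. Are these the only obstructions to Ramsey's theorem?

Consistently they are, for the continuum and subsets of size $\aleph_1$: see [Sh276] for pairs and [Sh288] for $n$-tuples. The paper [Sh481] applies the method to chain conditions and asks how far it goes. Can the continuum be small (A2)? Can the coloured cardinal lie below the continuum (A3 and 1.6)? What happens with more variables (B3)? For pairs, larger subsets are obtained in [Sh546], and A2 and A3 are treated together in [Sh1258].

The strongest positive answer would be a cardinal $\lambda\le 2^{\aleph_0}$ for which the good subset has size $\lambda$. Galvin and Shelah [GS] exclude $\lambda=2^{\aleph_0}$. Todorcevic's walks [T87], [T07] exclude every regular $\lambda$ with a nontrivial $C$-sequence, and hence every successor. These theorems leave open the natural candidates: weakly compact or measurable cardinals over which a c.c.c. forcing has raised the continuum. We exclude all candidates in every dimension above two.

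**Theorem A** (ZFC). *If $\lambda$ is uncountable and not a strong limit, then $\lambda\nrightarrow[\lambda]^n_{t_n+1}$ for every $n\ge3$.*

**Theorem B.** *Let $V$ be a c.c.c. extension of $W$. Suppose $\lambda$ is regular and uncountable, $W\models\lambda^{<\lambda}=\lambda$, and $V\models\lambda\le2^{\aleph_0}$. Then in $V$,*
$$\lambda\nrightarrow[\lambda]^2_{\aleph_0}\quad\text{or}\quad\lambda\nrightarrow[\aleph_1]^3_{\aleph_0}.$$
*In either case $\lambda\nrightarrow[\lambda]^3_{\aleph_0}$.*

The third theorem concerns A2 in higher dimensions.

**Theorem C.** *Let $n\ge3$, and assume $\square_{\omega_m}$ for $1\le m<n$. If $\aleph_1\le\lambda\le\min\{\aleph_n,2^{\aleph_0}\}$, then $\lambda\nrightarrow[\aleph_1]^n_{t_n+1}$.*

Squares were known to give $\aleph_{n-1}\nrightarrow[\aleph_1]^n_{\aleph_1}$ [T89]. With $\aleph_0$ colours this is a theorem of ZFC for $n=2,3,4$, by [T87], [T94] and [TZ]. Those results cannot reach $\aleph_n$, since GCH implies $\aleph_n\to(\aleph_1)^n_{\aleph_0}$. Theorem C reaches $\aleph_n$ by using the reals.

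The idea behind A and B is that a Ramsey property produces too many small closed sets. We construct points as Sierpiński and Zygmund did [SZ], but we diagonalize against closed sets that contain cofinally many of the *earlier* points. One large homogeneous set then guarantees that such closed sets were available at a club of stages. Each of them contains many points below its stage and none above. This asymmetry yields the new colours.

Several tools are borrowed:

- The walks in §1 are Todorcevic's [T87].
- Colouring by the orders of several coordinates, in §2, goes back to [GS].
- The oscillation in 2.1 is Baumgartner's [Ba]; for its use in higher dimensions see [RT].
- Claim 3.1 is a variant of the trees derived from squares in [T89].

$$*\qquad*\qquad*$$

We do not settle the following.

**0.1 Question.**
1) Is $\lambda\to[\lambda]^2_3$ consistent for an uncountable $\lambda<2^{\aleph_0}$?
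2) Does ZFC prove $\lambda\nrightarrow[\lambda]^3_{\aleph_0}$ for every regular uncountable $\lambda\le2^{\aleph_0}$?
3) Are the squares needed in Theorem C?

**Discussion.** By Theorem B, a positive answer to (1) obtained by c.c.c. forcing over an inaccessible $\lambda$ must also give $\lambda\nrightarrow[\aleph_1]^3_{\aleph_0}$. So the relations of [Sh288] cannot hold at $\lambda$ in such a model.

### Preliminaries

**0.A.** The relation $\lambda\to[\mu]^n_k$ says that every $c:[\lambda]^n\to k$ omits a value on $[H]^n$ for some $H\in[\lambda]^\mu$.

Suppose $t$ is finite and $\lambda\to[\lambda]^n_{t+1}$. Then every finite colouring of $[\lambda]^n$ takes at most $t$ values on some set of size $\lambda$. To see this, merge the colours into $t+1$ nonempty classes, omit one class, and repeat.

**0.B.** For a limit ordinal $\nu$, order ${}^\nu2$ lexicographically. A *cone* is the set of extensions of a sequence of length $<\nu$. Cones are convex, and they generate our topology. Strict inequalities are open conditions.

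Given distinct $x_\alpha\in{}^\nu2$, let $\Delta(\alpha,\beta)$ be the first place where $x_\alpha$ and $x_\beta$ differ.

**0.2 Definition.** Fix distinct $x_\alpha\in{}^\nu2$, indexed by ordinals.

1) List an $n$-element set $s$ as $\beta_0,\dots,\beta_{n-1}$ with $x_{\beta_0}<\dots<x_{\beta_{n-1}}$. We call $s$ *skew* if the $n-1$ ordinals $\Delta(\beta_l,\beta_{l+1})$ are distinct. Its *type* records the order of the $\beta_l$ and the order of these $n-1$ ordinals.

There are $t_n$ types. Pairs and triples are always skew. We give all non-skew sets one arbitrarily chosen type.

2) Let the order type of $H$ be a regular uncountable $\mu$. We call $H$ *rich* if for all $\alpha\in H$ and $\xi<\nu$, on each side of $x_\alpha$ there are $\mu$ points $x_\beta$ with $\beta\in H$ and $\Delta(\alpha,\beta)>\xi$.

**0.3 Claim.** *Let $H$ have regular uncountable order type $\mu$.*

*1) If the $x_\alpha$, $\alpha\in H$, have fewer than $\mu$ proper initial segments altogether, then $H$ has a rich subset of size $\mu$.*

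*2) If $H$ is rich, every type is realized by a skew subset of $H$.*

*3) If $\nu<\mu$, every type is realized by a skew subset of $H$.*

*Proof.* 1) Identify $\alpha$ with $x_\alpha$. For a cone $U$, let $S_U$ be the set of points of $H\cap U$ with fewer than $\mu$ points of $H\cap U$ to their right.

Suppose $|S_U|=\mu$. Fewer than $\mu$ members of $S_U$ lie in a cone meeting $S_U$ in fewer than $\mu$ points. Separating two of the others gives disjoint subcones of $U$, each containing $\mu$ members of $S_U$. Any member in the left subcone contradicts the definition of $S_U$.

So $|S_U|<\mu$. Remove from $H$ all the sets $S_U$, and the corresponding sets defined with "left".

2) Every cone meeting $H$ contains two cones that meet $H$ and split as high as we like. Start with one cone, assigned to the interval $\{0,\dots,n-1\}$. Cut this interval at its $n-1$ gaps, in the order prescribed for the splitting levels. At each cut, replace the cone of the interval being cut by two subcones that split above all earlier cuts.

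We end with $n$ cones, each containing $\mu$ points of $H$. Choose one point in each, with the indices in the prescribed order.

3) Let $\nu'\le\nu$ be least such that there are $\mu$ distinct restrictions $x_\alpha\restriction\nu'$. It is a limit ordinal. Pass to a set of size $\mu$ on which these restrictions are distinct, and apply (1) and (2) to them. $\square_{0.3}$

## §1 Thirteen colours in ZFC

**1.1 Hypothesis** (for 1.2–1.4). The cardinal $\lambda$ is regular, uncountable and not a strong limit, and $\lambda\to[\lambda]^n_{t_n+1}$ for some $n\ge3$.

Let $\theta$ be least with $2^\theta\ge\lambda$. Then $\theta<\lambda$ and $2^{<\theta}<\lambda$. So 0.3(1) applies to any $\lambda$ distinct members of ${}^\theta2$.

**1.2 Claim.** *Let $x_\alpha\in{}^\theta2$, $\alpha<\lambda$, be distinct. Let $d$ be a finite colouring of $[\lambda]^m$, where $m\in\{2,3\}$. Then on some rich $H\in[\lambda]^\lambda$, the value $d(s)$ depends only on the type of $s$.*

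*Proof.* Colour each $n$-set by its type together with the value of $d$ on its first $m$ elements. By 0.A and 0.3(1), this colouring has at most $t_n$ values on some rich $H$. All $t_n$ types occur there. So the value of $d$ on the first $m$ elements is a function of the type of the $n$-set.

Extend any $s\in[H]^m$ to an $n$-set by adding larger ordinals from $H$, one at a time. Put each new point to the right of the point with the largest index so far, splitting from it above all previous splitting levels. The resulting set is skew, and its type depends only on the type of $s$. $\square_{1.2}$

**1.3 Claim.**

*(a) If $\langle x_\alpha:\alpha<\lambda\rangle$ and $\langle y_\alpha:\alpha<\lambda\rangle$ are one-to-one sequences in ${}^\theta2$, then $x_\alpha\mapsto y_\alpha$ is monotone on a set of $\lambda$ indices.*

*(b) Let $A,B\in[\lambda]^\lambda$, and let $f(\alpha,\beta)$ be an ordinal for $\alpha\in A$, $\beta\in B$, $\alpha<\beta$. Then we can shrink $A$ and $B$, keeping their size, so that one of the following holds:*

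- *for every $\alpha\in A$, the function $f(\alpha,\cdot)$ is constant;*
- *for every $\alpha\in A$, the function $f(\alpha,\cdot)$ is strictly increasing.*

*Proof.* (a) Colour $\alpha<\beta$ according to whether $y_\alpha<y_\beta$. By 1.2, on some $H$ this depends only on whether $x_\alpha<x_\beta$. Both colours occur on $H$, by 0.3 applied to the $y_\alpha$. So the two orders agree on $H$ or are opposite on $H$.

(b) Choose $\alpha_i\in A$ and $\beta_i\in B$ with $\alpha_i<\beta_i<\alpha_j$ for $i<j<\lambda$. Fix distinct $x_i\in{}^\theta2$. For $i<j<l$, let $d(i,j,l)\in\{<,=,>\}$ compare $f(\alpha_i,\beta_j)$ with $f(\alpha_i,\beta_l)$. Take $H$ from 1.2.

Choose two disjoint cones meeting $H$. Let $I$ and $J$ be the parts of $H$ in the left and right cone. Triples $i<j<l$ with $i\in I$ and $j,l\in J$ have just two types, according to whether $x_j<x_l$.

Fix one $i\in I$. Since $\lambda$ is regular, $j\mapsto f(\alpha_i,\beta_j)$ is constant or strictly increasing on a subset of $J\setminus i$ of size $\lambda$. By 0.3, both orders of $x_j,x_l$ occur on that subset. Hence $d$ has the same value on the two types, and that value is $=$ or $<$.

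The sets $\{\alpha_i:i\in I\}$ and $\{\beta_j:j\in J\}$ are as required. $\square_{1.3}$

In the two cases of (b) we call $f$ *constant on rows* and *increasing on rows*. Further shrinking preserves either property. If every $f(\alpha,\cdot)$ takes fewer than $\lambda$ values, the first case must hold.

**1.4 Claim.** *Hypothesis 1.1 is contradictory.*

*Proof.* Let $\mathcal K$ be the family of closed subsets of ${}^\theta2\times{}^\theta2$ whose vertical sections are all finite.

$(*)_1$ The closure of the graph of a strictly monotone partial function belongs to $\mathcal K$.

[Why? Say the function is increasing, and suppose the closure contains $(x,y_l)$ for $y_0<y_1<y_2<y_3$. Choose disjoint cones $U_l\ni y_l$, and points $(x',y')$, $(x'',y'')$ of the graph with $y'\in U_1$, $y''\in U_2$. Then $x'<x''$, so $x'<x$ or $x<x''$. In the first case the graph meets $\{z:z>x'\}\times U_0$. In the second it meets $\{z:z<x''\}\times U_3$. Both contradict monotonicity.]

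*Stage A: the points.* By recursion on $\beta<\lambda$ we choose $K_\beta\in\mathcal K$ and $p_\beta=(x_\beta,y_\beta)$.

If some $K\in\mathcal K$ contains $p_\xi$ for unboundedly many $\xi<\beta$, let $K_\beta$ be such a set. Otherwise let $K_\beta=\emptyset$. Next choose $x_\beta$ different from all earlier $x_\xi$. Finally choose $y_\beta$ different from all earlier $y_\xi$, with $p_\beta\notin\bigcup_{\alpha\le\beta}K_\alpha$. Each choice forbids fewer than $\lambda\le 2^\theta$ values. Thus

$(*)_2$ $p_\xi\notin K_\beta$ whenever $\xi\ge\beta$.

By 1.3(a) and $(*)_1$, some member of $\mathcal K$ contains $p_\xi$ for $\lambda$ many $\xi$. Let $\langle\delta_j:j<\lambda\rangle$ be the increasing continuous enumeration of the nonzero limit points below $\lambda$ of this set of indices. The first alternative of the construction applied at each $\delta_j$. Writing $L_j=K_{\delta_j}$, we have

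$(*)_3$ $\{\xi<\lambda:p_\xi\in L_j\}$ is an unbounded subset of $\delta_j$.

*Stage B: the walks.* For $0<j<\lambda$ let
$$D_j=\{i<j:\ p_\xi\in L_j\text{ for some }\xi\in[\delta_i,\delta_{i+1})\}.$$
By $(*)_3$, $D_j\setminus\alpha\ne\emptyset$ for every $\alpha<j$. For $\alpha<\beta<\lambda$ define
$$w_0(\alpha,\beta)=\beta,\qquad w_{l+1}(\alpha,\beta)=\min\bigl(D_{w_l(\alpha,\beta)}\setminus\alpha\bigr),$$
continuing as long as $w_l(\alpha,\beta)>\alpha$. This sequence decreases, so it reaches $\alpha$ after finitely many steps.

Starting from $A=B=\lambda$, apply 1.3(b) to the number of steps. That number becomes constant on rows. After shrinking $A$ again, it has a single value $m\ge1$.

Now apply 1.3(b) to $w_1,\dots,w_{m-1}$ in turn. The function $w_0$ is increasing on rows, and $w_m$ is constant on rows. So there is $l<m$ such that

$(*)_4$ $w_l$ is increasing on rows, and $w_{l+1}(\alpha,\beta)=v(\alpha)\ge\alpha$ does not depend on $\beta$.

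Since $v(\alpha)\in D_{w_l(\alpha,\beta)}$, there is a least $q(\alpha,\beta)\in[\delta_{v(\alpha)},\delta_{v(\alpha)+1})$ with
$$p_{q(\alpha,\beta)}\in L_{w_l(\alpha,\beta)}.$$
For fixed $\alpha$ this ordinal has fewer than $\lambda$ possible values. One more use of 1.3(b) makes it a function $q(\alpha)$ of $\alpha$ alone. Note that $q(\alpha)\ge\alpha$.

*Stage C: the contradiction.* The space has weight $2^{<\theta}<\lambda$. So there is $A_0\subseteq A$ of size $<\lambda$ such that $\{p_{q(\alpha)}:\alpha\in A_0\}$ is dense in $\{p_{q(\alpha)}:\alpha\in A\}$.

Let $\alpha_0=\min A_0$. By $(*)_4$ choose $\beta\in B$ with
$$j:=w_l(\alpha_0,\beta)>\sup A_0 .$$
The first $l$ steps of the walk from $\beta$ to $\alpha_0$ stay above $A_0$. By induction on the step, they are also the first $l$ steps of the walk from $\beta$ to any $\alpha\in A_0$. Hence $p_{q(\alpha)}\in L_j$ for all $\alpha\in A_0$.

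As $L_j$ is closed, $p_{q(\alpha)}\in L_j$ for all $\alpha\in A$. For $\alpha\ge\delta_j$ this contradicts $(*)_3$. $\square_{1.4}$

**1.5 Proof of Theorem A.** The regular case is 1.4. Let $\lambda$ be singular, with $\theta<\lambda\le2^\theta$, and fix distinct $x_\alpha\in{}^\theta2$ for $\alpha<\lambda$.

Divide $\lambda$ into $\operatorname{cf}\lambda$ intervals, each of size $<\lambda$. Colour an $n$-set by its type if it lies in one interval. Give all other $n$-sets one additional colour.

A set of size $\lambda$ meets several intervals, so it receives the additional colour. It also meets some interval in at least $(\theta+\operatorname{cf}\lambda)^+$ points. By 0.3(3) it receives all the types. $\square_{1.5}$

**1.6 Remark.** Claim 1.4 uses the partition relation only through 1.3. So ZFC refutes the conjunction of 1.3(a) and 1.3(b) at every regular uncountable $\lambda$ that is not a strong limit. We needed triples only to prove 1.3(b).

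## §2 Infinitely many colours after c.c.c. forcing

**2.1 Claim.** *Suppose $a_\alpha\in{}^\omega2$ and $F_\beta\subseteq{}^\omega2$ is $F_\sigma$, for $\alpha,\beta<\lambda$. Suppose also that*
$$\alpha<\beta\Rightarrow a_\alpha\in F_\beta,\qquad \alpha>\beta\Rightarrow a_\alpha\notin F_\beta .$$
*Then $\lambda\nrightarrow[\aleph_1]^3_{\aleph_0}$.*

*Proof.* Write $F_\beta$ as an increasing union of closed sets $F_{\beta,m}$. If $a\notin F_{\beta,m}$, put
$$e^\beta_m(a)=m+\min\{l:\text{the cone of }a\restriction l\text{ misses }F_{\beta,m}\}.$$
This is defined for an initial segment of the $m$, and is strictly increasing there. For $\alpha<\beta$ let $u(\alpha,\beta)$ be the finite set of all defined values $e^\beta_m(a_\alpha)$.

For finite $u,v\subseteq\omega$, list $u\mathbin\triangle v$ in increasing order. Let $\operatorname{osc}(u,v)$ be the number of times the list changes between $u$ and $v$. For $\alpha<\alpha'<\beta$ set
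$$c(\alpha,\alpha',\beta)=\operatorname{osc}\bigl(u(\alpha,\beta),u(\alpha',\beta)\bigr).$$

Let $H$ have order type $\omega_1$. Removing countably many indices, we may assume that any cone containing $a_\alpha$ for one $\alpha\in H$ does so for uncountably many. Choose $\beta\in H$ such that each of these cones contains some $a_\alpha$ with $\alpha\in H\cap\beta$. Let $\mathcal U=\{u(\alpha,\beta):\alpha\in H\cap\beta\}$.

$(*)$ For $u\in\mathcal U$ and $N<\omega$, some $v\in\mathcal U$ properly end-extends $u$ and has $\min(v\setminus u)>N$.

[Why? Let $u=u(\alpha,\beta)$ and $m=|u|$, so $a_\alpha\in F_{\beta,m}$. Take $l$ above $N$ and above all members of $u$. Choose $\gamma\in H$ with $\gamma>\beta$ and $a_\gamma\restriction l=a_\alpha\restriction l$. Since $a_\gamma\notin F_{\beta,m}$, for some $l'\ge l$ the cone of $a_\gamma\restriction l'$ misses $F_{\beta,m}$. Choose $\alpha'\in H\cap\beta$ with $a_{\alpha'}$ in this cone. Then $e^\beta_i(a_{\alpha'})=e^\beta_i(a_\alpha)$ for $i<m$, while $e^\beta_m(a_{\alpha'})>l$.]

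Start with two copies of one member of $\mathcal U$. Using $(*)$, extend them alternately, always placing the new elements above both current sets. After $t+1$ extensions we have distinct members of $\mathcal U$ with oscillation $t$. So $c$ takes every value on $[H]^3$. $\square_{2.1}$

**2.2 Definition.** Let $Y={}^\omega({}^\omega2)$, with the product topology.

For $\tau\in\{<,>\}^{m+1}$, a set $K\subseteq({}^\omega2)^{m+1}$ *omits* $\tau$ if no $p,q\in K$ satisfy $p(i)\,\tau(i)\,q(i)$ for all $i\le m$. If $K$ omits $\tau$, so does its closure.

Let $\mathcal K'$ consist of the sets $\{p\in Y:p\restriction(m+1)\in K\}$, where $K$ is closed and omits some $\tau\in\{<,>\}^{m+1}$.

**2.3 Claim.** *Fewer than $2^{\aleph_0}$ members of $\mathcal K'$ cannot cover $Y$.*

*Proof.* Call a set of sequences an *$i$-graph* if any two of its members that agree below $i$ also agree at $i$. We show by induction on $m$ that a set $K\subseteq({}^\omega2)^{m+1}$ omitting $\tau$ is covered by countably many $i$-graphs, with $i\le m$.

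For $m=0$, the set $K$ has at most one point. Let $m>0$. The part of $K$ above those $u\in({}^\omega2)^m$ that have a one-point section is an $m$-graph. Any $u$ with a larger section belongs, for some eventually constant $r\in{}^\omega2$, to
$$K^r=\{u:\ (u,y),(u,y')\in K\text{ for some }y\le r<y'\}.$$
The set $K^r$ omits $\tau\restriction m$. Indeed, if two of its members realized $\tau\restriction m$, we could choose last coordinates realizing $\tau(m)$. Now apply the induction hypothesis to the countably many sets $K^r$.

To avoid fewer than $2^{\aleph_0}$ graphs, choose $p(0),p(1),\dots$ successively. Given $p\restriction i$, each $i$-graph forbids at most one value of $p(i)$. $\square_{2.3}$

**2.4 Proof of Theorem B.** Work in $V$ and assume $\lambda\to[\lambda]^2_{\aleph_0}$. We shall produce the configuration of 2.1.

Consider the sequences in $W$ of length $<\lambda$ whose entries are countable subsets of $\lambda$. There are $\lambda$ of them. List them as $\langle z_\beta:\beta<\lambda\rangle$, with each occurring $\lambda$ times.

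We choose $K_\beta$ and $p_\beta\in Y$ by recursion. Say that $K$ *meets* $z$ if every entry of $z$ contains some $\xi$ with $p_\xi\in K$. If the entries of $z_\beta$ are subsets of $\beta$ and some $K\in\mathcal K'$ meets $z_\beta$, let $K_\beta$ be such a set. Otherwise let $K_\beta=\emptyset$. By 2.3, choose
$$p_\beta\notin\bigcup_{\alpha\le\beta}K_\alpha .$$

$(*)$ Some $K^*\in\mathcal K'$ contains $p_\xi$ for $\lambda$ many $\xi$.

[Why? Colour $\alpha<\beta$ by the least $i$ with $p_\alpha(i)>p_\beta(i)$, or by $0$ if there is none. Let $H\in[\lambda]^\lambda$ omit colour $m$. Removing fewer than $\lambda$ indices, assume that for $\beta\in H$ every neighbourhood of $p_\beta$ contains $p_{\beta'}$ for $\lambda$ many $\beta'\in H$. Let $\tau=(<,\dots,<,>)$ have length $m+1$. If $p_\alpha,p_\beta$ realized $\tau$ with $\alpha,\beta\in H$, we could replace $\beta$ by some $\beta'>\alpha$ and get colour $m$. So the closure of $\{p_\alpha\restriction(m+1):\alpha\in H\}$ omits $\tau$.]

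Let $h:\lambda\to\lambda$ enumerate $\{\xi:p_\xi\in K^*\}$ in increasing order. By the c.c.c., there is $Z\in W$ such that each $Z(i)$ is countable in $W$ and
$$h(i)\in Z(i)\subseteq\lambda\setminus i\qquad(i<\lambda).$$

For every $j<\lambda$, the set $K^*$ meets $Z\restriction j$. This sequence was listed at some stage above all its entries. So there is $L_j\in\mathcal K'$ that meets $Z\restriction j$ and contains $p_\xi$ for only boundedly many $\xi$.

Choose an increasing sequence $\langle i_\alpha:\alpha<\lambda\rangle$ such that $p_\xi\notin L_{i_\alpha}$ for all $\xi\ge i_{\alpha+1}$. Let $a_\alpha\in{}^\omega Y$ enumerate $\{p_\xi:\xi\in Z(i_\alpha)\}$, allowing repetitions. Put
$$F_\beta=\{a\in{}^\omega Y:\ a(m)\in L_{i_\beta}\text{ for some }m\}.$$
This set is $F_\sigma$.

If $\alpha<\beta$, then $a_\alpha\in F_\beta$, because $L_{i_\beta}$ meets $Z\restriction i_\beta$. If $\alpha>\beta$, then $a_\alpha\notin F_\beta$, because $Z(i_\alpha)\subseteq\lambda\setminus i_{\beta+1}$. As ${}^\omega Y$ is homeomorphic to ${}^\omega2$, Claim 2.1 applies. $\square_{2.4}$

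## §3 Uncountable sets when $2^{\aleph_0}\le\aleph_n$

**3.1 Claim.** *Assume $\kappa\ge\aleph_1$ and $\square_\kappa$. There is $g:[\kappa^+]^2\to\kappa$ with the following property. For every one-to-one sequence $\langle a_i:i\in I\rangle$ in $\kappa^+$, with $I\subseteq\omega_1$ uncountable, there are an uncountable $I'\subseteq I$ and a one-to-one $b:I'\to\kappa$ such that*
$$g(a_i,a_j)=b(i)\qquad\text{for all }i<j\text{ in }I'.$$

*Proof.* Fix a square sequence. So for limit $\alpha<\kappa^+$, the set $C_\alpha$ is a club of $\alpha$ of order type $\le\kappa$, and $C_\gamma=C_\alpha\cap\gamma$ for each limit point $\gamma<\alpha$ of $C_\alpha$. Put $C_0=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$. Then $C_\alpha$ determines $\alpha$.

We define $g$ with values in ${}^{<\omega}(\kappa+1)$, a set of size $\kappa$. For $\alpha\ne\beta$, let $t$ be the longest common initial segment of $C_\alpha$ and $C_\beta$. If both sets continue past $t$, with next elements $\alpha'$ and $\beta'$, put
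$$g(\alpha,\beta)=\langle\operatorname{otp}t\rangle^\frown g(\alpha',\beta').$$
Otherwise put $g(\alpha,\beta)=\langle\operatorname{otp}t\rangle$. The recursion terminates because $\alpha'<\alpha$ and $\beta'<\beta$.

Call a sequence *bad* if it is a counterexample to the claim, and suppose there is one. Take a countable $M\prec H(\chi)$, with $\chi$ large, containing the square sequence and a bad sequence. Among all bad $a\in M$ and all $i\in\operatorname{dom}(a)\setminus M$, choose a pair with $\alpha=a_i$ least. Then $\alpha\notin M$, so $C_\alpha\notin M$. Let $t$ be the union of those initial segments of $C_\alpha$ that belong to $M$.

*Case 1: $t\in M$.* The set $C_\alpha$ has a next element $\alpha'$ after $t$, and $\alpha'\notin M$.

For each $j$ such that $C_{a_j}$ properly end-extends $t$, let $a'_j$ be its next element. Keep only the least index for each value. The resulting sequence $a'$ is one-to-one and belongs to $M$. It takes the value $\alpha'\notin M$. So its domain is uncountable, and the index of $\alpha'$ is outside $M$.

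On this domain $g(a_j,a_{j'})=\langle\operatorname{otp}t\rangle^\frown g(a'_j,a'_{j'})$, so $a'$ is bad. Since $\alpha'<\alpha$, this contradicts minimality.

*Case 2: $t\notin M$.* Then $t$ has no last element, and $\gamma=\sup t$ is a limit of ordinals from $M$. By coherence $t=C_\gamma$, so $\gamma\notin M$.

Let $\eta$ be the least ordinal of $M$ above $\gamma$. It is below $\kappa^+$, since the range of $a$ has a bound in $M\cap\kappa^+$. The ordinal $\eta$ is a limit, and by elementarity $C_\eta$ is unbounded in $\gamma$. Hence $C_\eta\cap\gamma=t$.

Let $\xi_j$ be the order type of the longest common initial segment of $C_{a_j}$ and $C_\eta$. For $j=i$ that segment includes $t$, so it is not in $M$. Therefore $\xi_i<\operatorname{otp}C_\eta$ and $\xi_i\notin M$. As the sequence of the $\xi_j$ belongs to $M$, it takes uncountably many values below $\operatorname{otp}C_\eta$. Choose an uncountable $I'$ on which it is strictly increasing and below $\operatorname{otp}C_\eta$.

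For $j<j'$ in $I'$, the longest common initial segment of $C_{a_j}$ and $C_{a_{j'}}$ has order type $\xi_j$. The next element of $C_{a_{j'}}$ is the $\xi_j$-th element of $C_\eta$. So $g(a_j,a_{j'})$ depends only on $j$, and its first term is $\xi_j$. Thus $a$ is not bad, a contradiction. $\square_{3.1}$

**3.2 Proof of Theorem C.** Fix distinct $x_\alpha\in{}^\omega2$ for $\alpha<\lambda$. For $1\le m<n$, take $g_m:[\omega_{m+1}]^2\to\omega_m$ from 3.1, and put $g_m(\xi,\xi)=0$.

*Stage A: the colouring.* For $s=\langle\alpha_0<\dots<\alpha_{n-1}\rangle$ in $\lambda$, define $s^m\in{}^m\omega_m$ by downward induction:
$$s^n=s,\qquad s^m(l)=g_m\bigl(s^{m+1}(l),s^{m+1}(l+1)\bigr)\quad(l<m).$$
We define an integer $k(s)$ in one of two ways, depending on the bounding number $\mathfrak b$.

- If $\mathfrak b=\aleph_1$, fix an unbounded $<^*$-increasing sequence $\langle f_\varepsilon:\varepsilon<\omega_1\rangle$ of increasing functions in ${}^\omega\omega$. Put $k(s)=f_{s^1(0)}(\Delta(\alpha_0,\alpha_1))$.
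- If $\mathfrak b>\aleph_1$, fix a $<^*$-increasing sequence $\langle f_\eta:\eta<\omega_2\rangle$. If $s^2(0)<s^2(1)$, let $k(s)$ be least such that $f_{s^2(0)}(l)<f_{s^2(1)}(l)$ for all $l\ge k(s)$. Otherwise let $k(s)=0$.

Call $s$ a *comb* if $\Delta(\alpha_l,\alpha_{l+1})$ strictly increases with $l$. Combs are skew, and a skew set with the type of a comb is a comb. The type of a comb is determined by the side of $x_{\alpha_l}$ on which each $x_{\alpha_{l+1}}$ lies.

Give $s$ a new colour if it is a comb and $\Delta(\alpha_1,\alpha_2)<k(s)$. Otherwise colour $s$ by its type. We show that all $t_n+1$ colours occur on any $H$ of order type $\omega_1$.

*Stage B: preparing $H$.* Start with $b_n(\alpha)=\alpha$ and apply 3.1 successively for $m=n-1,\dots,1$. After shrinking $H$, there are one-to-one functions $b_m:H\to\omega_m$ such that
$$s^m(l)=b_m(\alpha_l)\qquad(s\in[H]^n,\ l<m).$$
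Shrink further so that $b_2$ is increasing and $H$ is rich. On $H$, the integer $k(s)$ now depends only on $\alpha_0,\alpha_1$. Write it as $k(\alpha_0,\alpha_1)$.

Every type other than a comb type occurs as a colour, by 0.3(2). To realize a comb type, choose the $\alpha_l$ successively on the required sides, with $\Delta(\alpha_1,\alpha_2)>k(\alpha_0,\alpha_1)$. Richness allows this.

*Stage C: the new colour.* There are finitely many cones at each level, and each one that meets $H$ splits within $H$. So there is an increasing $\sigma:\omega\to\omega$ such that

$(*)_1$ for all $\alpha\in H$ and $d<\omega$, uncountably many $\beta\in H$ satisfy $d<\Delta(\alpha,\beta)<\sigma(d)$.

It suffices to prove

$(*)_2$ there are $\alpha<\beta$ in $H$ with $k(\alpha,\beta)\ge\sigma(\Delta(\alpha,\beta))$.

Indeed, $(*)_1$ then gives $\gamma\in H$ above $\beta$ with $\Delta(\alpha,\beta)<\Delta(\beta,\gamma)<k(\alpha,\beta)$. Extending $\alpha,\beta,\gamma$ to a comb gives the new colour.

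*Case 1: $\mathfrak b=\aleph_1$.* The range of $b_1$ is cofinal in $\omega_1$, so $\{f_{b_1(\alpha)}:\alpha\in H\}$ is unbounded. Choose $\alpha\in H$ and $d$ with $f_{b_1(\alpha)}(d)\ge\sigma(\sigma(d))$. Choose $\beta>\alpha$ as in $(*)_1$. Then
$$k(\alpha,\beta)\ge f_{b_1(\alpha)}(d)\ge\sigma(\sigma(d))\ge\sigma(\Delta(\alpha,\beta)).$$

*Case 2: $\mathfrak b>\aleph_1$.* Suppose $(*)_2$ fails. Choose uncountable $H_0,H_1\subseteq H$ lying on the two sides of one splitting node, at level $d$. Let $l=\sigma(d)$. Whenever $\alpha<\beta$ come from different $H_i$, we have $k(\alpha,\beta)<l$, and hence
$$f_{b_2(\alpha)}(l)<f_{b_2(\beta)}(l).$$
Shrink each $H_i$ to an uncountable set on which $f_{b_2(\alpha)}(l)$ has a constant value $v_i$. Both sets are cofinal in $H$. So $v_0<v_1$ and $v_1<v_0$, a contradiction. $\square_{3.2}$

**3.3 Conclusion.** *Let $n\ge3$. If $2^{\aleph_0}\le\aleph_n$ and $2^{\aleph_0}\to[\aleph_1]^n_{t_n+1}$, then one of $\aleph_2,\dots,\aleph_n$ is Mahlo in $L$.*

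*Proof.* By Theorem C, $\square_{\omega_m}$ fails for some $1\le m<n$. By Jensen's theorem [J], the failure of $\square_\kappa$ implies that $\kappa^+$ is Mahlo in $L$. $\square_{3.3}$
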